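\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage{hyperref}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Integral Digit Bases for Abelian Extensions]{Integral Digit Bases for All Abelian Extensions of Global Function Fields}
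\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a global function field and $A$ its ring of functions regular away from a place $\infty$. For $A=\FF_q[\theta]$, Maurischat and Perkins built integral bases of the Carlitz prime power torsion fields from hyperderivatives of the Anderson-Thakur function. We extend their theorem to every $A$ and every modulus, wild ramification at $\infty$ included. We then give a closed formula for an integral pseudo-basis of an arbitrary finite abelian extension of $K$, which is a basis when $A=\FF_q[\theta]$. Over a large enough constant field these bases are orthogonal at all finite places. For the ray class fields of $\FF_q(\theta)$ they are orthogonal at infinity too, and this gives the holomorphic differentials of every cyclotomic function field. For general abelian extensions we show that one exceptional place is unavoidable.
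\end{abstract}

\maketitle

\section{Introduction}

\subsection{Abelian extensions of function fields}
Let $K$ be the function field of a smooth, projective, geometrically connected curve $X$ over a finite field $\FF_q$ of characteristic $p$. Fix a place $\infty$ of any degree $d_\infty$, put $q_\infty=q^{d_\infty}$, and let $A\subset K$ be the ring of functions regular away from $\infty$. We write $\OO_F$ for the integral closure of $A$ in a finite extension $F$ of $K$.

Leopoldt \cite{Leo} described the ring of integers of every abelian number field by means of Gauss sums. Our aim is an explicit description of $\OO_L$ for every finite abelian extension $L/K$. The part of the roots of unity is played by the torsion points of a Hayes module $\phi$. For $A=\FF_q[\theta]$ this is the Carlitz module, given by $\phi_\theta=\theta+\tau$, where $\tau$ is the $q$-th power map.

\subsection{Maurischat-Perkins}
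Suppose for the moment that $A=\FF_q[\theta]$, and let
\begin{equation}\label{eq:AT}
\omega(t)=(-\theta)^{1/(q-1)}\prod_{i\ge0}\bigl(1-t/\theta^{q^i}\bigr)^{-1}
\end{equation}
be the Anderson-Thakur function. Let $\zeta_1,\dots,\zeta_d$ be the roots of a prime $\pf$ of $A$. Angl\`es and Pellarin \cite{AP} proved that the Taylor coefficient $\omega^{(n-1)}(\zeta_1)$ generates the field $K(\zeta_1,\phi[\pf^n])$. The main theorem of Maurischat and Perkins \cite{MP} says that the digit monomials
\begin{equation}\label{eq:MP}
\prod_{j=0}^{n-1}\prod_{i=1}^d\omega^{(j)}(\zeta_i)^{e_{i,j}},\qquad 0\le e_{i,j}\le q-1,\quad e_{i,0}\neq q-1\text{ for some }i,
\end{equation}
form a basis of its ring of integers over $A[\zeta_1]$. Normal integral bases in the tame case had been studied by Chapman \cite{Cha} and Angl\`es \cite{Ang}.

The statement on field generators was later carried over to higher rank in \cite{MP2}. For general $A$, the function $\omega$ is replaced by the special functions of \cite{ANT,GM}, and Gazda and Maurischat \cite{GM} identified their values with Gauss-Thakur sums. We know of no extension of the integral basis \eqref{eq:MP} to other rings $A$, or to arbitrary subfields of torsion fields.

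\subsection{New results}
Let $v$ be a valuation of a field $F$. For $x$ algebraic over $F$, we let $v(x)$ be the minimum of $w(x)$ over all extensions $w$ of $v$. A basis $(b_i)$ of a finite extension of $F$ is \emph{orthogonal at $v$} if
\[ v\Bigl(\sum c_ib_i\Bigr)=\min_i\bigl(v(c_i)+v(b_i)\bigr)\qquad\text{for all }c_i\in F. \]
In a Galois extension, a basis orthogonal at all finite places decomposes the ring of integers, and every Galois-stable fractional ideal, into summands of rank one.

Let $\af=\prod\pf^{n_\pf}$ be a non-zero proper ideal of $A$, let $n_\infty\ge1$, and let $k$ be a sufficiently large finite field. Let $E$ be the compositum of $k$ and the narrow Hilbert class field of $A$. In \S\ref{s:infty} we define the Taylor coefficients $\omega_{\infty,j}$ of a formal counterpart of $\omega$ at $\infty$, and we put
\begin{equation}\label{eq:N}
N=E(\phi[\af],\omega_{\infty,1},\dots,\omega_{\infty,n_\infty-1}).
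\end{equation}
We call these fields ray class fields. Their union is the maximal abelian extension of $K$. To each geometric point $\zeta$ of $\af$ we attach, in \S\ref{s:digits}, a fractional ideal $\bfr_\zeta$ of $\OO_E$ and the Taylor coefficients $\omega_{\zeta,j}$ of a normalized special function.

\begin{thmA}
For every $A$, $\af$ and $n_\infty$,
\[ \OO_N=\bigoplus_{\bm e}\ \prod_{\zeta,j}(\bfr_\zeta\,\omega_{\zeta,j})^{e_{\zeta,j}}\prod_{j=1}^{n_\infty-1}\omega_{\infty,j}^{e_{\infty,j}}, \]
where the digits at each $\pf\mid\af$ are as in \eqref{eq:MP} and $0\le e_{\infty,j}<q_\infty$. The monomials are orthogonal at all finite places of $E$, and $\Gal(N/E)$ acts on them by triangular matrices.

In genus zero one may take $\bfr_\zeta=\OO_E$ and $\omega_{\zeta,j}=\omega^{(j)}(\zeta)$. In positive genus the ideals cannot be dispensed with: as soon as $\af$ has a prime factor outside a fixed finite set, $\OO_N$ has no $\OO_E$-basis with triangular Galois action.
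\end{thmA}

This is Theorem \ref{thm:ray} together with Proposition \ref{prop:genus}. For $A=\FF_q[\theta]$ and $n_\infty=1$ the decomposition follows directly from \cite{MP}, because the discriminants involved are coprime.

One cannot pass from $N$ to a subfield by taking traces of a basis, since under wild ramification the trace is not surjective on integers. Instead, we attach to each subgroup $H\subset\Gal(N/K)$ an explicit element $\xi_H$ of trace one with the smallest possible poles at finite places; see \eqref{eq:xi}. For an additive character $\psi:H\to\FF_p$ we then form the sum
\[ z_\psi=-\sum_{h\in H}\psi(h)\,h(\xi_H). \]
These sums are the digits in our main result.

\begin{thmB}
Let $L/K$ be any finite abelian extension, with constant field $k_0$. Let $Kk_0=L_0\subset\dots\subset L_r$ be a chain of extensions of degree $p$ in $L$ with $p\nmid[L:L_r]$, and let $z_i$ be the sum $z_\psi$ belonging to $L_i/L_{i-1}$. Then
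\[ \OO_{Lk}=\bigoplus_{\chi}\ \bigoplus_{0\le e_1,\dots,e_r<p}\cf_{\chi,\bm e}\,\GG_\chi\,z_1^{e_1}\cdots z_r^{e_r}, \]
and this decomposition is orthogonal at all finite places of $Kk$. Here $\chi$ runs through the $k^\times$-valued characters of $\Gal(Lk/Kk)$, the rank one module $\GG_\chi$ is built from the $\omega_{\zeta,0}$, and the ideal $\cf_{\chi,\bm e}$ is given by the ramification data in \eqref{eq:c}.
\end{thmB}

See Theorem \ref{thm:abelian}. Corollary \ref{cor:descent} removes the constant extension, and for $A=\FF_q[\theta]$ it gives an $A$-basis of $\OO_L$ for every abelian $L$.

One would like the bases to be orthogonal at $\infty$ as well, for then they also give Riemann-Roch spaces. The next theorem shows how far this can be had.

\begin{thmC}
Let $A=\FF_q[\theta]$. The basis of Theorem A is orthogonal at every place, including $\infty$. On the other hand, for every $q$ there is an abelian extension of $K$ of degree $p^2$ which has no basis orthogonal at every place, even after an extension of constants.
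\end{thmC}

As an application, Corollary \ref{cor:diff} gives a monomial basis of the holomorphic differentials of every Carlitz cyclotomic function field. Ward \cite{Ward} found a basis when the conductor splits over $\FF_q$. For other conductors, Kontogeorgis and Ward \cite{KW} gave an algorithm based on modular invariant theory.

Several of our tools come from earlier work. The Galois action and the valuations in \S\S\ref{s:digits}--\ref{s:ray} follow the pattern of \cite{AP,MP}. That Gauss sums acquire extra prime factors in positive genus was found by Thakur \cite{Tha}, and related obstructions to normal integral bases appear in \cite{Ang}. The construction at $\infty$ is a variant of those of Hayes \cite{Hay74} and Zywina \cite{Zyw}. Monomials in Artin-Schreier generators in standard form go back to Hasse \cite{Has} and Madden \cite{Mad}; see also \cite{MW}, where a global standard form is taken as a hypothesis. The mere existence of generators in standard form at all finite places follows from strong approximation. What Theorem B adds is a formula for them in terms of torsion points and the Galois group.

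\section{Generalities}

\subsection{Notations and Hayes modules}\label{s:not}
Fix a uniformizer $\pi\in K$ at $\infty$, so that $K_\infty=\FF_\infty((\pi))$, and let $\CC_\infty$ be the completion of an algebraic closure of $K_\infty$. Put $U_n=1+\pi^n\FF_\infty[[\pi]]$. For $x\in K_\infty^\times$ let $\deg x=-d_\infty\operatorname{ord}_\pi x$, and let $\sgn x\in\FF_\infty^\times$ be the leading coefficient of $x$. We call $x$ \emph{positive} if $\sgn x=1$.

Let $\phi$ be a sign-normalized Drinfeld $A$-module of rank one over $\CC_\infty$. We use the following results of Hayes; see \cite{Hay92} or \cite[Chapter 7]{Goss}.
\begin{itemize}
\item[(H1)] The coefficients of $\phi$ lie in $B=\OO_{K^+}$, where $K^+/K$ is finite abelian and unramified at all finite places. A prime of $A$ splits completely in $K^+$ if and only if it has a positive generator. For a suitable embedding $\FF_\infty\subset K^+$, which we fix, $\phi_a$ has degree $\deg a$ in $\tau$ and leading coefficient $\sgn a$.
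\item[(H2)] For a prime $\pf$ and $n\ge1$ one has $\phi[\pf^n]\cong A/\pf^n$. The generators of this module are the roots of a monic polynomial over $B$ which is Eisenstein at all primes above $\pf$, and whose constant term generates $\pf B$.
\end{itemize}
By (H2), the non-zero points of $\phi[\pf^n]$ are units at the finite places away from $\pf$. Above $\pf$ their valuations are positive, and add up to $n$ when $\pf$ has valuation $1$. Hence $K^+(\phi[\pf^n])/K^+$ has group $(A/\pf^n)^\times$, is totally ramified above $\pf$, and is unramified at the other finite places.

Fix $\af=\prod\pf^{n_\pf}\ne A$ and $n_\infty\ge1$. Let $k\subset\CC_\infty$ be a finite field whose degree over $\FF_q$ is divisible by $d_\infty$ and by $\deg\pf$ for all $\pf\mid\af$. Put $E=K^+k$ and $R=\OO_E$. When a prime $\pf\mid\af$ is understood, we write $d=\deg\pf$ and $Q=q^d$.

A \emph{root} of $\pf$ is an $\FF_q$-algebra map $\zeta:A\to k$, $a\mapsto a(\zeta)$, with kernel $\pf$. The roots of $\pf$ are then $\zeta,\zeta^q,\dots,\zeta^{q^{d-1}}$. Each root defines a prime $\pf_\zeta$ of $\OO_{Kk}=A\otimes k$, generated by the elements $a-a(\zeta)$, and we denote its valuation by $v_\zeta$. All valuations above a prime $\pf$ are scaled so as to extend the normalized valuation $v_\pf$ of $K$. Unadorned tensor products are over $\FF_q$.

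\subsection{The Tate algebra and the motive}\label{s:tate}
Let $\TT=A\widehat\otimes\CC_\infty$. A twisted polynomial $m\in\CC_\infty\{\tau\}$ acts on $\TT$ through the second factor, and we write this action as $h\mapsto h^m$. A \emph{special function} is an element $\omega\in\TT$ with
\begin{equation}\label{eq:special}
\omega^{\phi_a}=(a\otimes1)\,\omega\qquad(a\in A).
\end{equation}
By \cite[Theorem B]{GM}, the $A$-module of special functions is isomorphic to the product of the period lattice by a non-zero ideal, so it is projective of rank one. We fix $\omega$ generating it locally at all $\pf\mid\af$. Then $\omega\notin\pf\TT$, for otherwise $\pf^{-1}\omega$ would consist of special functions. For the Carlitz module we take \eqref{eq:AT}.

Choose $t\in A$ such that $t-t(\zeta)$ is a uniformizer at each root $\zeta$ of each $\pf\mid\af$. Any $t$ with $v_\pf(t)=1$ for all $\pf\mid\af$ will do, and for $A=\FF_q[\theta]$ we take $\theta$. Put $u_\zeta=t\otimes1-1\otimes t(\zeta)$. For each $k$-algebra $S$ we have
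\[ (A/\pf^n)\otimes S=\prod_\zeta S[u_\zeta]/(u_\zeta^n), \]
the product being over the roots of $\pf$. We write $h^{(j)}(\zeta)$ for the coefficient of $u_\zeta^j$ in $h$, and $h(\zeta)=h^{(0)}(\zeta)$. This applies to $h\in\TT$, because $\TT/\pf^n\TT=(A/\pf^n)\otimes\CC_\infty$, and to $a\in A$ through $a\otimes1$. Twisting carries $u_\zeta$ to $u_{\zeta^q}$, so
\begin{equation}\label{eq:twist}
(h^\tau)^{(j)}(\zeta^q)=h^{(j)}(\zeta)^q.
\end{equation}

The \emph{motive} $M=R\{\tau\}$ is an $A\otimes R$-module by $(a\otimes c)m=c\,m\,\phi_a$. By \eqref{eq:special}, the map $m\mapsto\omega^m$ is $A\otimes R$-linear. We recall a standard fact.

\begin{lem}[{\bf The motive is invertible}]\label{lem:motive}
The $A\otimes R$-module $M$ is invertible. If $X$ has genus zero, then $M$ is generated by $1$.
\end{lem}

\begin{proof}
For non-constant $a\in A$ the leading coefficient of $\phi_a$ is a unit. Division with remainder shows that $M$ is free over $\FF_q[a]\otimes R$, with basis $\tau^i$, $0\le i<\deg a$. Thus $M$ is finitely generated and $R$-flat. For each residue field $\kappa$ of $R$, the fibre $\kappa\{\tau\}$ is torsion-free of rank one over the Dedekind domain $A\otimes\kappa$. The fibrewise flatness criterion gives the first claim.

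In genus zero, $H^0(X,n\infty)\otimes R\to\{m\in M:\deg_\tau m\le nd_\infty\}$ is a map between free $R$-modules of rank $nd_\infty+1$. It is injective modulo each maximal ideal, hence bijective.
\end{proof}

\subsection{Orthogonal bases}
Recall that $v(x)$ denotes a minimum over the extensions of $v$.

\begin{lem}[{\bf Criteria for orthogonality}]\label{lem:orth}
Let $F'/F$ be Galois of degree $n$, let $v$ be a discrete valuation of $F$ with rational values, and let $w$ extend $v$ to $F'$. Let $b_1,\dots,b_n\in F'^\times$.
\begin{enumerate}
\item If the $w(b_i)$ are pairwise incongruent modulo $v(F^\times)$, then $(b_i)$ is a basis orthogonal at $v$, and $v(b_i)=w(b_i)$.
\item If $v(b_i)\ge r_i$ for rational numbers $r_i$ with $w(\det(\sigma b_i)_{\sigma,i})=\sum r_i$, then $(b_i)$ is a basis orthogonal at $v$, and $v(b_i)=r_i$.
\item Let $(b_i)$ be a basis orthogonal at $v$. Let $(b_j')$ be a basis of a finite extension $F''/F'$ which is orthogonal at every extension $v'$ of $v$ to $F'$, with $v'(b_j')$ independent of $v'$. Then $(b_ib_j')$ is orthogonal at $v$, and $v(b_ib_j')=v(b_i)+v(b_j')$.
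\end{enumerate}
\end{lem}

\begin{proof}
In (1), $v$ is totally ramified, and the non-zero terms of $\sum c_ib_i$ have distinct valuations.

For (2), extend $w$ to an algebraic closure and choose $\gamma_i$ there with $w(\gamma_i)=r_i$. The matrix $(\sigma b_i/\gamma_i)$ is invertible over the valuation ring of $w$, so it preserves the minimal valuation of the entries of a vector. It sends $(c_i\gamma_i)_i$ to $(\sigma x)_\sigma$, where $x=\sum c_ib_i$. Hence $v(x)=\min_\sigma w(\sigma x)=\min_i(v(c_i)+r_i)$.

For (3), let $x_j\in F'$. Then
\[ v\Bigl(\sum x_jb_j'\Bigr)=\min_{v'}\min_j\bigl(v'(x_j)+v'(b_j')\bigr)=\min_j\bigl(v(x_j)+v(b_j')\bigr), \]
and it remains to expand each $x_j$ in the $b_i$.
\end{proof}

\subsection{The logarithmic different}
Let $F\subset F'$ be finite abelian extensions of $K$, and let $\pf$ be a prime of $A$. Let $w$ be a valuation of $F'$ above $\pf$, with uniformizer $\varpi$ and inertia group $I\subset\Gal(F'/F)$. Put
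\begin{equation}\label{eq:delta}
\delta_\pf(F'/F)=\sum_{1\ne\sigma\in I}w\Bigl(\frac{\sigma\varpi}{\varpi}-1\Bigr)\ \ge0.
\end{equation}
Each term is independent of $\varpi$ and $w$. By Hilbert's formula \cite[IV, \S1]{Ser} we have $\delta_\pf(F'/F)=(D-e+1)w(\varpi)$, where $D$ is the different exponent and $e$ the ramification index.

\begin{lem}\label{lem:delta}
The number $\delta_\pf$ is additive in towers, and
\[ v_\pf(\Tr_{F'/F}x)\ge v_\pf(x)+\delta_\pf(F'/F)\qquad(x\in F'). \]
\end{lem}

\begin{proof}
The different is multiplicative in towers, and $(e-1)w(\varpi)$ is the difference between the valuations of uniformizers of $F$ and $F'$. This gives additivity. The local trace maps the $n$-th power of the maximal ideal onto the $\lfloor(n+D)/e\rfloor$-th power of the maximal ideal below \cite[III, \S3]{Ser}, and $e\lfloor(n+D)/e\rfloor\ge n+D-e+1$. The global trace is a sum of local traces.
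\end{proof}

\section{Results}

\subsection{The function $\omega$ at infinity}\label{s:infty}
Let $S$ be $B$ or a residue field of $B$. Put $V=S\{\tau\}\otimes_AK$, with $A$ acting on the right through $\phi$. Each non-zero element of $V$ has the form $m/a$ with $a$ positive. We give it the degree $\deg_\tau m-\deg a$ and the leading coefficient of $m$; both are well defined by (H1). Let $V_i$ be the set of elements of degree at most $i$. The leading coefficient identifies $V_i/V_{i-1}$ with $S$. An element $x\in K^\times$ raises degrees by $\deg x$, and multiplies the leading coefficient in degree $i$ by $(\sgn x)^{q^i}$.

Hence $\varprojlim V_0/V_{-i}$ carries commuting actions of $\FF_\infty[[\pi]]$ and $S$. Let $\widehat V$ be its direct summand on which the two resulting actions of $\FF_\infty$ agree, and let $\bm 1\in\widehat V$ be the component of $1$. The graded pieces of $\widehat V$ are those of degree divisible by $d_\infty$. So $\widehat V$ is free over $S[[u]]$ with basis $\bm 1$, where the indeterminate $u$ acts as $\pi$.

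For a power series $h$ in $u$, let $h^{[l]}$ be obtained by raising its coefficients to the power $q_\infty^l$. Let $\Phi$ be left multiplication by $\tau^{d_\infty}$ followed by the action of $\pi$. It preserves $\widehat V$, and $\Phi(h\bm1)=h^{[1]}\Phi(\bm 1)$. Comparing leading coefficients gives
\[ \Phi(\bm 1)=f_\infty\bm 1\qquad\text{with}\quad f_\infty\in1+uS[[u]]. \]
The construction commutes with reduction modulo primes of $B$. We take $S=B$, and choose a solution
\[ \omega_\infty=1+\sum_{j\ge1}\omega_{\infty,j}u^j\qquad\text{of}\qquad\omega_\infty^{[1]}=f_\infty\,\omega_\infty. \]
Then $\omega_{\infty,j}^{q_\infty}-\omega_{\infty,j}\in B[\omega_{\infty,1},\dots,\omega_{\infty,j-1}]$. So the $\omega_{\infty,j}$ are integral and separable, and they generate extensions unramified at the finite places. Identifying $\pi$ with $u$, the other solutions with constant term $1$ are the $b\,\omega_\infty$ with $b\in U_1$. For the Carlitz module and $\pi=1/\theta$ one finds $f_\infty=1-\theta u$, that is,
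\begin{equation}\label{eq:carlitzinfty}
\omega_{\infty,j}^q-\omega_{\infty,j}=-\theta\,\omega_{\infty,j-1},\qquad\omega_{\infty,0}=1.
\end{equation}

\begin{prop}[{\bf Ray class fields}]\label{prop:cft}
The field $N$ of \eqref{eq:N} is abelian over $K$. The action on $\phi[\af]$ and on $\omega_\infty$ gives an isomorphism
\[ \Gal(N/E)\cong(A/\af)^\times\times U_1/U_{n_\infty}. \]
The inertia group of $\pf\mid\af$ in $\Gal(N/K)$ is the factor $(A/\pf^{n_\pf})^\times$, and no other prime of $A$ ramifies. Every finite abelian extension of $K$ lies in some $N$.
\end{prop}

\begin{proof}
Clearly $N/K^+$ is Galois and $\Gal(N/E)$ embeds in the stated group. Let $\qf\nmid\af$ be a prime which splits completely in $K^+$. Then $\qf=(a)$ with $a$ positive, say of degree $ld_\infty$. Let $\mathfrak Q$ be a prime of $B$ above $\qf$.

By (H2), $\phi_a\equiv\tau^{ld_\infty}$ modulo $\mathfrak Q$. Over $B/\mathfrak Q$ we therefore have $\Phi^l(\bm1)=\pi^la\cdot\bm1$, which says that $f_\infty f_\infty^{[1]}\cdots f_\infty^{[l-1]}$ is congruent to $\pi^la\in U_1$. It follows that the Frobenius of $\mathfrak Q$ multiplies $\omega_\infty$ by $\pi^la$. It acts on $\phi[\af]$ by $\phi_a$, and on $k$ by the $q_\infty^l$-th power.

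Put $\ell=[k:\FF_\infty]$. We have shown that a prime not dividing $\af$ splits completely in $N$ if and only if it has a generator $a\equiv1\bmod\af$ lying in $\pi^{\ell\ZZ}U_{n_\infty}$. This is also the splitting law of the class field of the group of ideles
\[ K^\times\cdot\bigl(\pi^{\ell\ZZ}U_{n_\infty}\times\{x\in\widehat A^\times:x\equiv1\bmod\af\}\bigr). \]
By Chebotarev's theorem that class field is the Galois closure of $N/K$. Being abelian, it equals $N$.

The same argument with $\af=A$ and $n_\infty=1$ identifies $E$. As $1$ is the only positive unit of $A$, we get $[N:E]=|(A/\af)^\times|\cdot|U_1/U_{n_\infty}|$. The claim on inertia follows from \S\ref{s:not}. Finally, every open subgroup of finite index in the idele class group contains one of the above groups.
\end{proof}

\subsection{The digits $\omega_{\zeta,j}$ and their Galois action}\label{s:digits}
Let $\zeta$ be a root of $\pf\mid\af$, and put
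\[ \WW_\zeta=\{\omega^m(\zeta):m\in M\}=\sum_{i\ge0}R\,\omega^{\tau^i}(\zeta). \]
It suffices to sum over $i<\deg a$, for any non-constant $a\in A$. Since $\omega\notin\pf\TT$, some root of $\pf$ is not a zero of $\omega$, and so $\WW_\zeta\ne0$ by \eqref{eq:twist}. The fibre $M_\zeta$ of $M$ at $\zeta$ is an invertible $R$-module which maps onto the torsion-free module $\WW_\zeta$. Hence $M_\zeta\cong\WW_\zeta$.

Choose $0\ne g_\zeta\in\WW_\zeta$, and write $\WW_\zeta=\bfr_\zeta g_\zeta$ with a fractional ideal $\bfr_\zeta$ of $R$. As $g_\zeta\in\bfr_\zeta^{-1}\WW_\zeta$, there is $m_\zeta\in\bfr_\zeta^{-1}M$ with $\omega^{m_\zeta}(\zeta)=g_\zeta$. We define
\[ \omega_{\zeta,j}=(\omega^{m_\zeta})^{(j)}(\zeta)\qquad(0\le j<n_\pf). \]
In genus zero, Lemma \ref{lem:motive} gives $\WW_\zeta=R\,\omega(\zeta)$. There we always take $\bfr_\zeta=R$ and $m_\zeta=1$, so that $\omega_{\zeta,j}=\omega^{(j)}(\zeta)$.

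\begin{lem}[{\bf Galois action on \boldmath$\omega_{\zeta,j}$}]\label{lem:galois}
The class of $\omega$ modulo $\pf^n$ lies in $(A/\pf^n)\otimes\phi[\pf^n]$. In particular $\omega_{\zeta,j}\in E(\phi[\pf^{j+1}])$. If $\sigma\in\Gal(N/E)$ acts on $\phi[\af]$ by $\phi_a$, then
\begin{equation}\label{eq:galois}
\sigma(\omega_{\zeta,j})=\sum_{l=0}^ja^{(l)}(\zeta)\,\omega_{\zeta,j-l}.
\end{equation}
\end{lem}

\begin{proof}
Write $\omega\equiv\sum a_i\otimes c_i$, where $(a_i)$ is an $\FF_q$-basis of $A/\pf^n$. By \eqref{eq:special}, $\phi_b(c_i)=0$ for all $b\in\pf^n$. For $n=n_\pf$ it follows that $(1\otimes\sigma)\omega\equiv\omega^{\phi_a}=(a\otimes1)\omega$. Apply $m_\zeta$, which commutes with $\sigma$, and compare the coefficients of $u_\zeta^j$.
\end{proof}

\subsection{Valuations of the digits}

\begin{prop}\label{prop:val}
Let $\pf\mid\af$, let $v$ be a finite place of $E$, and let $w$ be any extension of $v$. For each root $\zeta$ of $\pf$ let $b_\zeta$ generate $\bfr_\zeta$ locally at $v$, and put $x_{\zeta,j}=b_\zeta\omega_{\zeta,j}$.
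\begin{enumerate}
\item If $v\nmid\pf$, then $w(x_{\zeta,j})\ge0$ and $w(x_{\zeta,0})=0$.
\item If $v$ lies above $v_\zeta$, then
\[ w(x_{\zeta^{q^i},j})=\frac{q^i}{Q^j(Q-1)}\qquad(0\le i<d). \]
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be the valuation ring of $v$, let $n=n_\pf+1$, and put $S=(A/\pf^n)\otimes O$. The element $b_\zeta m_\zeta\in O\{\tau\}$ generates the fibre at $\zeta$. Choose $m\in O\{\tau\}$ whose $\zeta$-component modulo $\pf^n$ is that of $b_\zeta m_\zeta$, for every root $\zeta$. Then $m$ is an $S$-basis of $O\{\tau\}$ modulo $\pf^n$, so $\tau m\equiv fm$ for some $f\in S$. The function $x=\omega^m$ has Taylor coefficients $x_{\zeta,j}$ and satisfies $x^\tau\equiv fx$. By \eqref{eq:twist},
\begin{equation}\label{eq:rec}
x_{\zeta,j}^q=\sum_{l=0}^jf^{(l)}(\zeta^q)\,x_{\zeta^q,j-l}.
\end{equation}
By Lemma \ref{lem:galois}, each $x_{\zeta,j}$ is an $O$-linear combination of positive powers of points of $\phi[\pf^n]$. So $w(x_{\zeta,j})\ge0$, with strict inequality if $v\mid\pf$.

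We next determine the ideal $fS$. The twisted polynomials without constant term form an $A\otimes O$-submodule, spanned over $O$ by $\tau\, O\{\tau\}$. Its image modulo $\pf^n$ is $Sfm$, because $\tau(sm)\equiv s^\tau fm$. The quotient of $O\{\tau\}$ by this submodule is $O$, with $a\otimes1$ acting as $a$. Hence $fS$ is generated by the elements $a\otimes1-1\otimes a$, $a\in A$.

Reducing modulo $u_\zeta$ gives $f(\zeta)O=\pf_\zeta O$. Thus $f(\zeta)$ is a unit unless $v$ lies above $v_\zeta$, in which case $v(f(\zeta))=1$. In that case the $\zeta$-component of $fS$ reduces to $(u_\zeta)$ modulo the maximal ideal of $O$, so $f^{(1)}(\zeta)$ is a unit.

If $v\nmid\pf$, then \eqref{eq:rec} gives $w(x_{\zeta^q,0})=q\,w(x_{\zeta,0})$ for all roots $\zeta$. Since $x_{\zeta,0}\ne0$, this proves (1).

Now let $v$ lie above $v_\zeta$, and write $w_{i,j}$ for the valuation in (2). For $j=0$, \eqref{eq:rec} gives $qw_{i,0}=w_{i+1,0}$ for $i<d-1$, and $qw_{d-1,0}=1+w_{0,0}$. So $w_{i,0}=q^i/(Q-1)$.

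Let $j\ge1$ and assume (2) for smaller $j$. In \eqref{eq:rec} for the root $\zeta^{q^{d-1}}$, the term $l=1$ has valuation $w_{0,j-1}\le1$. The term $l=0$ has valuation greater than $1$, and the terms $l\ge2$ have valuation greater than $w_{0,j-1}$. Hence $qw_{d-1,j}=w_{0,j-1}$, which is (2) for $i=d-1$. For $i=d-2,\dots,0$ in turn, the term $l=0$ is the only one of least valuation, and so $qw_{i,j}=w_{i+1,j}$.
\end{proof}

\subsection{An integral basis for the ray class fields}\label{s:ray}
Let $\bm e$ denote a family of digits $0\le e_{\zeta,j}\le q-1$, for $\zeta$ a root of $\pf\mid\af$ and $0\le j<n_\pf$, together with digits $0\le e_{\infty,j}<q_\infty$ for $1\le j<n_\infty$. Call $\bm e$ \emph{admissible} if every $\pf\mid\af$ has a root $\zeta$ with $e_{\zeta,0}\ne q-1$. Put
\[ \omega^{\bm e}=\prod_{\zeta,j}\omega_{\zeta,j}^{e_{\zeta,j}}\prod_j\omega_{\infty,j}^{e_{\infty,j}},\qquad\bfr^{\bm e}=\prod_{\zeta,j}\bfr_\zeta^{e_{\zeta,j}}. \]

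\begin{thm}[{\bf Digit derivative basis for \boldmath$\OO_N$}]\label{thm:ray}
The $\omega^{\bm e}$ with $\bm e$ admissible form a basis of $N/E$ which is orthogonal at every finite place $v$ of $E$. The number $v(\bfr^{\bm e})+v(\omega^{\bm e})$ is zero if $v\nmid\af$, and it equals
\begin{equation}\label{eq:weight}
\sum_{j=0}^{n_\pf-1}\sum_{i=0}^{d-1}\frac{e_{\zeta^{q^i},j}\;q^i}{Q^j(Q-1)}
\end{equation}
if $v$ lies above $v_\zeta$ for a root $\zeta$ of $\pf\mid\af$. We have
\[ \OO_N=\bigoplus_{\bm e\ \mathrm{admissible}}\bfr^{\bm e}\,\omega^{\bm e}. \]
For a suitable order of the basis, $\Gal(N/E)$ acts by triangular matrices.
\end{thm}

\begin{proof}
We build $N$ from $E$ in layers. For one prime $\pf\mid\af$ after another we adjoin $\phi[\pf^{j+1}]$, for $j=0,\dots,n_\pf-1$. We then adjoin $\omega_{\infty,1},\omega_{\infty,2},\dots$ in turn. Call these layers $(\pf,j)$ and $(\infty,j)$. Their groups are given by Proposition \ref{prop:cft}.

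Consider a layer $(\pf,j)$. Fix a root $\zeta$ of $\pf$ and put $\zeta_i=\zeta^{q^i}$. The monomials of the layer are
\[ y_\nu=\prod_{i=0}^{d-1}\omega_{\zeta_i,j}^{e_i},\qquad\nu=\sum_{i=0}^{d-1} e_iq^i, \]
where $0\le\nu\le Q-2$ if $j=0$, and $0\le\nu\le Q-1$ otherwise.

For $j=0$ the group is parametrized by $c=a(\zeta)\in\FF_Q^\times$, and it sends $y_\nu$ to $c^\nu y_\nu$. For $j\ge1$ the group is $(1+\pf^j)/(1+\pf^{j+1})$. By \eqref{eq:twist} it is parametrized by $c=a^{(j)}(\zeta)\in\FF_Q$, and by \eqref{eq:galois} it sends $y_\nu$ to
\[ \prod_i\bigl(\omega_{\zeta_i,j}+c^{q^i}\omega_{\zeta_i,0}\bigr)^{e_i}. \]
In both cases the image is a polynomial in $c$ of degree $\nu$, with leading coefficient $\prod_i\omega_{\zeta_i,0}^{e_i}$. Vandermonde's formula gives
\begin{equation}\label{eq:det}
\det(\sigma y_\nu)_{\sigma,\nu}\in k^\times\cdot\prod_\nu\prod_i\omega_{\zeta_i,0}^{e_i}.
\end{equation}

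Now fix $v$, and replace each $\omega_{\zeta,j}$ by its multiple $x_{\zeta,j}$ from Proposition \ref{prop:val}. If $v\nmid\pf$, the rescaled $y_\nu$ are integral above $v$ and their determinant is a unit. So Lemma \ref{lem:orth}(2) applies, with all $r_\nu=0$, at every place above $v$ of the bottom field of the layer.

If $v\mid\pf$, choose the root $\zeta$ so that $v$ lies above $v_\zeta$. The rescaled $y_\nu$ has valuation $\nu/(Q^j(Q-1))$ at every place above $v$. The bottom field of the layer has value group $\ZZ$ if $j=0$, and $\frac1{Q^{j-1}(Q-1)}\ZZ$ if $j\ge1$. So Lemma \ref{lem:orth}(1) applies.

In a layer $(\infty,j)$ the group acts by $\omega_{\infty,j}\mapsto\omega_{\infty,j}+c$ with $c\in\FF_\infty$. The powers of $\omega_{\infty,j}$ are integral, and their determinant is a non-zero constant. Again Lemma \ref{lem:orth}(2) applies.

Lemma \ref{lem:orth}(3) now gives the orthogonality and the stated valuations. The number \eqref{eq:weight} is non-negative and smaller than $\frac{Q-2}{Q-1}+\sum_{j\ge1}Q^{-j}=1$. Hence $\sum c_{\bm e}\omega^{\bm e}$ is integral above $v$ if and only if $v(c_{\bm e})\ge v(\bfr^{\bm e})$ for all $\bm e$. This is the decomposition of $\OO_N$.

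Finally, an element of $\Gal(N/E)$ sends each digit to a constant multiple of itself plus an element of the bottom field of its layer. So the action is triangular for the lexicographic order in which higher layers are compared first.
\end{proof}

\begin{rem}
For $A=\FF_q[\theta]$ these bases are nested as $\af$ and $n_\infty$ grow. Their union is a basis, over $\overline\FF_q[\theta]$, of the integral closure of $A$ in the maximal abelian extension of $K$.
\end{rem}

\subsection{The obstruction in positive genus}

\begin{prop}\label{prop:genus}
Suppose that $X$ has positive genus. There is a finite set $\Sigma$ of primes of $A$, depending only on $\phi$, with the following property. If $\zeta$ is a root of a prime $\pf\mid\af$ outside $\Sigma$, then $\bfr_\zeta$ is not principal, and $\OO_N$ has no $R$-basis on which $\Gal(N/E)$ acts by triangular matrices.
\end{prop}

\begin{proof}
Let $\overline R$ be the integral closure of $A$ in $K^+\overline\FF_q$. Let $Y$ be the smooth completion of the curve $\operatorname{Spec}\overline R$ over $\overline\FF_q$, and let $\overline X=X\otimes\overline\FF_q$. The invertible module $\overline R\{\tau\}$ extends to a line bundle $\mathcal M$ on the smooth surface $\overline X\times Y$. This bundle defines a morphism from $\overline X$ to a component $\operatorname{Pic}^nY$ of the Picard scheme.

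If $\bfr_\zeta\cong M_\zeta$ is principal, then $\zeta$ is mapped to the class of a divisor supported on the finite set $Y\setminus\operatorname{Spec}\overline R$. There are only finitely many such classes of degree $n$, because $\operatorname{Pic}^0Y(\overline\FF_q)$ is a torsion group.

Suppose that this happens for infinitely many $\zeta$. Then the morphism is constant, and by the seesaw theorem $\mathcal M$ is an exterior tensor product. Hence the $A\otimes\overline K$-module $\overline K\{\tau\}$ is obtained by base change from $A\otimes\overline\FF_q$. The same then holds for its Frobenius pull-back, which is isomorphic to $\overline K\{\tau\}\tau=J\cdot\overline K\{\tau\}$. Here $J$ is the ideal of the point $\Xi\in X(\overline K)$ given by the inclusion $A\subset\overline K$.

It follows that $\Xi$ is linearly equivalent to a divisor of degree one defined over $\overline\FF_q$. That divisor has a non-zero section over $\overline K$, hence over $\overline\FF_q$. So $\Xi$ is linearly equivalent to a point of $X(\overline\FF_q)$. Two distinct points are never equivalent in positive genus, and this contradiction proves the first claim.

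Add to $\Sigma$ the primes with $Q=2$. By Theorem \ref{thm:ray}, the eigenspace in $\OO_N$ of the character $\chi:a\mapsto a(\zeta)$ is then $\bfr_\zeta g_\zeta$. Suppose that there is a basis with triangular action, and let $T_i$ be the span of its first $i$ vectors. Let $\varepsilon$ be the idempotent of $\chi$ in the group ring over $k$ of the prime-to-$p$ part of $\Gal(N/E)$. For the least $i$ with $\varepsilon T_i\ne0$ we have $\varepsilon T_i\cong T_i/T_{i-1}\cong R$. The $p$-part of the group acts trivially on this module of rank one. Thus $\varepsilon T_i$ is a direct summand of $\OO_N$ contained in $\bfr_\zeta g_\zeta$, and so it equals $\bfr_\zeta g_\zeta$. This makes $\bfr_\zeta$ principal, a contradiction.
\end{proof}

\subsection{Elements of trace one and additive sums}
We turn to the subfields of $N$, and fix three pieces of data.
\begin{itemize}
\item For each $\pf\mid\af$, a generator $\lambda_\pf$ of $\phi[\pf^{n_\pf}]$.
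\item Elements $a_\pf\in\af\,\pf^{-n_\pf}$ with $\sum_{\pf\mid\af}a_\pf=1$. For $A=\FF_q[\theta]$ these come from a partial fraction decomposition.
\item An element $\beta\in R$ with $\Tr_{E/K}\beta=1$. It exists because $R/A$ is unramified. For $A=\FF_q[\theta]$ one can take $\beta\in k$.
\end{itemize}

Let $H$ be a subgroup of $\Gal(N/K)$. Put $\beta_H=\sum_\gamma\gamma(\beta)$, where $\gamma$ runs through representatives of $\Gal(E/K)$ modulo the image of $H$. For $\pf\mid\af$, list the elements $\omega_{\infty,1},\dots,\omega_{\infty,n_\infty-1}$ in this order, then the $\lambda_\qf$ with $\qf\ne\pf$, and last $\lambda_\pf$. Call this list $x_1,\dots,x_l$. Let $H^{(i)}$ be the subgroup of $H$ fixing $E(x_1,\dots,x_i)$, and define
\begin{equation}\label{eq:xi}
\xi_{H,\pf}=\beta_H\prod_{i=1}^l\ \prod_{\substack{y\in H^{(i-1)}x_i\\ y\ne x_i}}\frac{x_i}{x_i-y},\qquad\xi_H=\sum_{\pf\mid\af}a_\pf\,\xi_{H,\pf}.
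\end{equation}
For example, let $A=\FF_q[\theta]$, $\af=\pf^n$ and $n_\infty=1$, and let $H$ fix $k$. Then $\xi_H=\prod_{1\ne h\in H}(1-h(\lambda_\pf)/\lambda_\pf)^{-1}$.

\begin{lem}[{\bf Trace one with minimal poles}]\label{lem:xi}
Let $F=N^H$. Then $\Tr_{N/F}\xi_H=1$, and $v_\qf(\xi_H)\ge-\delta_\qf(N/F)$ for every prime $\qf$ of $A$.
\end{lem}

\begin{proof}
For a non-empty finite subset $T$ of a field, Euler's identity reads
\[ \sum_{x\in T}\ \prod_{y\in T\setminus\{x\}}\frac{x}{x-y}=1. \]
(Compare leading coefficients in the Lagrange interpolation of $Z^{|T|-1}$ on $T$.) So the $i$-th factor of $\xi_{H,\pf}$, which is fixed by $H^{(i)}$, has trace $1$ under $H^{(i-1)}/H^{(i)}$. The earlier factors and $\beta_H$ are fixed by $H^{(i-1)}$. Moreover $H^{(l)}=1$, and $\beta_H$ has trace $1$ under $H/H^{(0)}$. Taking the trace in stages gives $\Tr_{N/F}\xi_{H,\pf}=1$, and hence $\Tr_{N/F}\xi_H=1$.

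We now bound the factors of $\xi_{H,\pf}$. If $x_i=\omega_{\infty,j}$, the differences $x_i-y$ are non-zero constants, so the factor is integral. If $x_i=\lambda_\qf$, the differences are distinct non-zero points of $\phi[\qf^{n_\qf}]$. By \S\ref{s:not}, the factor is then integral away from $\qf$ and has valuation at least $-n_\qf$ above $\qf$. By the choice of $a_\pf$, the product $a_\pf\xi_{H,\pf}$ is therefore integral at all finite places away from $\pf$.

Above $\pf$, only the last factor can have a pole. By Proposition \ref{prop:cft}, $H^{(l-1)}$ is the inertia group of $\pf$ in $H$, and $\lambda_\pf$ is a uniformizer of $N$ at each place above $\pf$. By \eqref{eq:delta}, the last factor has valuation exactly $-\delta_\pf(N/F)$ there.
\end{proof}

\begin{prop}[{\bf Additive sums are in standard form}]\label{prop:z}
Let $\psi:H\to\FF_p$ be a non-zero homomorphism. Put $F=N^H$, $F'=N^{\ker\psi}$, and
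\[ z=z_\psi=-\sum_{h\in H}\psi(h)\,h(\xi_H). \]
Then $h(z)=z+\psi(h)$ for all $h\in H$. Let $w$ be a valuation of $F'$ above a prime $\pf$ of $A$. If $w$ is unramified over $F$, then $w(z)\ge0$. Otherwise
\[ w(z)=-\frac{\delta_\pf(F'/F)}{p-1}\notin w(F^\times). \]
\end{prop}

\begin{proof}
Put $s=\delta_\pf(F'/F)/(p-1)$ and $\eta=\Tr_{N/F'}\xi_H$. Then $\Tr_{F'/F}\eta=1$, and Lemmas \ref{lem:delta} and \ref{lem:xi} give
\[ v_\pf(\eta)\ge\delta_\pf(N/F')-\delta_\pf(N/F)=-(p-1)s. \]
Let $\sigma\in\Gal(F'/F)$ satisfy $\psi(\sigma)=1$. In $\FF_p[Z]$ we have $\sum_{j=0}^{p-1}Z^j=(Z-1)^{p-1}$, and differentiation gives $\sum_j jZ^j=-Z(Z-1)^{p-2}$. Hence
\[ z=\sigma(\sigma-1)^{p-2}\eta,\qquad(\sigma-1)z=\Tr_{F'/F}\eta=1. \]
This gives the Galois action. It also settles the unramified case, where $s=0$.

Suppose that $w$ ramifies. The $p-1$ terms of \eqref{eq:delta} are equal, so $w(\sigma\varpi/\varpi-1)=s$ for every uniformizer $\varpi$. The uniformizers generate $F'^\times$, and therefore
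\begin{equation}\label{eq:jump}
w((\sigma-1)x)\ge w(x)+s\qquad(x\in F').
\end{equation}
Applying this $p-2$ times, starting from $\eta$, gives $w(z)\ge-s$. Applying it to $z-c$ gives $w(z-c)\le-s$ for all $c\in F$. Thus $w(z)=-s$. The fields $F$ and $F'$ have the same residue field at $w$. So if $w(z)$ were in $w(F^\times)$, some $c\in F$ would satisfy $w(z-c)>-s$, which we have just excluded.
\end{proof}

\subsection{An integral basis for every abelian extension}
Let $L/K$ be finite abelian with constant field $k_0$. Choose a chain
\[ Kk_0=L_0\subset L_1\subset\dots\subset L_r\subset L,\qquad[L_i:L_{i-1}]=p,\quad p\nmid[L:L_r]. \]
By Proposition \ref{prop:cft} we may assume that $L\subset N$, and that $k$ contains $k_0$ and the roots of unity of order $[L:L_r]$. Then $\Gal(Lk/Kk)=\Gal(L/L_0)$. Choose $\psi_i:\Gal(N/L_{i-1})\to\FF_p$ with kernel $\Gal(N/L_i)$, and put
\[ z_i=z_{\psi_i}\in L_i,\qquad s_i(\pf)=\frac{\delta_\pf(L_i/L_{i-1})}{p-1}. \]
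In this subsection $\bm e=(e_1,\dots,e_r)$ with $0\le e_i<p$, and $z^{\bm e}=\prod z_i^{e_i}$.

There are $[L:L_r]$ characters $\chi:\Gal(Lk/Kk)\to k^\times$, and we regard them as characters of $\Gal(N/Kk)$. The restriction of $\chi$ to $\Gal(N/E)$ has order prime to $p$. So it has the form $a\mapsto\prod_\zeta a(\zeta)^{\chi_\zeta}$ for unique digits $0\le\chi_\zeta\le q-1$ such that each $\pf\mid\af$ has a root with $\chi_\zeta\ne q-1$. Put
\[ g_\chi=\prod_\zeta\omega_{\zeta,0}^{\chi_\zeta},\qquad\bfr_\chi=\prod_\zeta\bfr_\zeta^{\chi_\zeta},\qquad\rho_\chi(\zeta)=\frac1{Q-1}\sum_{i=0}^{d-1}\chi_{\zeta^{q^i}}\,q^i, \]
and
\[ \GG_\chi=T_\chi(\bfr_\chi g_\chi),\qquad\text{where}\quad T_\chi(x)=\sum_{\sigma\in\Gal(N/Kk)/\Gal(N/E)}\chi(\sigma)^{-1}\sigma(x). \]
For $x\in Eg_\chi$ the terms of $T_\chi(x)$ do not depend on the coset representatives. If $A=\FF_q[\theta]$, then $E=Kk$, and $\GG_\chi$ is generated by the Gauss-Thakur sum $g_\chi=\prod\omega(\zeta)^{\chi_\zeta}$. Finally, put
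\begin{equation}\label{eq:c}
\cf_{\chi,\bm e}=\prod_{\pf\mid\af}\ \prod_{\zeta\text{ root of }\pf}\pf_\zeta^{\lceil e_1s_1(\pf)+\dots+e_rs_r(\pf)-\rho_\chi(\zeta)\rceil}.
\end{equation}

\begin{thm}[{\bf Integral basis for abelian extensions}]\label{thm:abelian}
Each $\GG_\chi$ is an invertible $A\otimes k$-module, and
\[ \OO_{Lk}=\bigoplus_{\chi,\bm e}\cf_{\chi,\bm e}\,\GG_\chi\,z^{\bm e}. \]
For any non-zero $y_\chi\in\GG_\chi$, the basis $(y_\chi z^{\bm e})$ of $Lk/Kk$ is orthogonal at all finite places. For a suitable order, the Galois group acts on it by triangular matrices.
\end{thm}

\begin{proof}
We first show that $\GG_\chi$ is the $\chi$-eigenspace of $\Gal(N/Kk)$ in $\OO_N$. By Theorem \ref{thm:ray}, $\bfr_\chi g_\chi$ is the eigenspace in $\OO_N$ for the restriction of $\chi$ to $\Gal(N/E)$. So $T_\chi$ maps it into the $\chi$-eigenspace. Conversely, let $y\in\OO_N$ be in the $\chi$-eigenspace, and choose $\beta'\in R$ with $\Tr_{E/Kk}\beta'=1$. Then $\beta'y\in\bfr_\chi g_\chi$ and $T_\chi(\beta'y)=y$. In particular $\GG_\chi$ lies in $Lk$, and it is invertible by the normal basis theorem.

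Let $v$ be a place of $Kk$ above a prime $\pf$ of $A$. Orthogonality is unaffected by scaling, so we may assume that $y_\chi$ generates $\GG_\chi$ locally at $v$. Then $0\le v(y_\chi)<1$. Being an eigenvector, $y_\chi$ has the same valuation at all places above $v$. Moreover $y_\chi\in Eg_\chi$, and $v$ is unramified in $E$. So Proposition \ref{prop:val} determines $v(y_\chi)$ modulo $\ZZ$, and we obtain
\[ v(y_\chi)=\rho_\chi(\zeta)\ \text{ if }v=v_\zeta\text{ with }\pf\mid\af,\qquad v(y_\chi)=0\ \text{ if }\pf\nmid\af. \]

Consider the layer $L_ik/L_{i-1}k$ with the elements $1,z_i,\dots,z_i^{p-1}$, and recall that constant extensions do not change value groups. If the layer ramifies above $v$, then Proposition \ref{prop:z} shows that Lemma \ref{lem:orth}(1) applies. If it does not, then $z_i$ is integral above $v$ and the Vandermonde determinant of its conjugates lies in $\FF_p^\times$, so Lemma \ref{lem:orth}(2) applies. In both cases we get a basis orthogonal at every place of $L_{i-1}k$ above $v$, and the valuation of $z_i^e$ there is $-es_i(\pf)$.

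In the top layer $Lk/L_rk$ we have $\det(\sigma y_\chi)=\det(\chi(\sigma))\prod_\chi y_\chi$. The first factor is in $k^\times$, so Lemma \ref{lem:orth}(2) applies again.

By Lemma \ref{lem:orth}(3), the basis $(y_\chi z^{\bm e})$ is orthogonal at $v$, and
\[ v(y_\chi z^{\bm e})=v(y_\chi)-\sum_ie_is_i(\pf). \]
Hence $\sum c_{\chi,\bm e}y_\chi z^{\bm e}$ is integral above $v$ if and only if $v(c_{\chi,\bm e})\ge v(\cf_{\chi,\bm e})$ for all $\chi$ and $\bm e$. This proves the decomposition.

For $\sigma\in\Gal(L/L_0)$, the difference $\sigma(z_i)-z_i$ is fixed by $\Gal(L_i/L_{i-1})$, since $L/K$ is abelian. So it lies in $L_{i-1}$, and the action is triangular for the lexicographic order on $(e_r,\dots,e_1)$.
\end{proof}

\begin{cor}[{\bf Removing the constant extension}]\label{cor:descent}
Let $\Gamma=\Gal(Lk/L)$ act on the characters through their values. If $\chi$ runs through representatives of the orbits, then
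\[ \OO_L=\bigoplus_{\chi,\bm e}\Tr_{Lk/L}(\cf_{\chi,\bm e}\GG_\chi)\,z^{\bm e}. \]
Suppose that $A=\FF_q[\theta]$. Let $c_{\chi,\bm e}\in k[\theta]$ be the monic generator of $\cf_{\chi,\bm e}$, and let $\mathcal B_{\chi,\bm e}$ be any $\FF_q$-basis of the finite space $\Tr_{Lk/L}(k\,c_{\chi,\bm e}\,g_\chi)$. Then the elements $b\,z^{\bm e}$, with $b\in\mathcal B_{\chi,\bm e}$, form an $A$-basis of $\OO_L$.
\end{cor}

\begin{proof}
The group $\Gamma$ fixes the $z_i$, and $\gamma\in\Gamma$ maps the summand $(\chi,\bm e)$ of Theorem \ref{thm:abelian} onto the summand $(\gamma\chi,\bm e)$. The trace maps $\OO_{Lk}$ onto $\OO_L$. This gives the first claim, and shows that the $b\,z^{\bm e}$ generate $\OO_L$.

An element of $\Gamma$ fixing $\chi$ multiplies the generator $c_{\chi,\bm e}g_\chi$ by a unit of $k[\theta]$. So the $k$-span of the $\Gamma$-conjugates of this generator has a basis of eigenvectors for distinct characters. That basis is linearly independent over $k(\theta)$. Hence elements of the span which are independent over $\FF_q$ are independent over $K$.
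\end{proof}

\subsection{The infinite place}
From now on $A=\FF_q[\theta]$ and $\phi$ is the Carlitz module, so that $E=k(\theta)$. We normalize $v_\infty(\theta)=-1$. The symbol $\bm e$ again has the meaning of \S\ref{s:ray}, and $|\bm e|=\sum e_{\zeta,j}$ is the sum of the digits at the finite points.

\begin{thm}[{\bf Orthogonality at infinity}]\label{thm:infty}
The basis $(\omega^{\bm e})$ of Theorem \ref{thm:ray} is orthogonal at $v_\infty$, and
\[ v_\infty(\omega^{\bm e})=-\frac1{q-1}\Bigl(|\bm e|+\sum_{j=1}^{n_\infty-1}(1-q^{-j})\,e_{\infty,j}\Bigr). \]
\end{thm}

\begin{proof}
We use the same layers as before. By \eqref{eq:AT}, in $\CC_\infty$ we have $|\omega^{(j)}(\zeta)|\le|\theta|^{1/(q-1)}$, with equality for $j=0$. By \eqref{eq:galois} the same holds for all conjugates over $E$. So for every $w$ above $v_\infty$,
\[ w(\omega_{\zeta,j})\ge-\frac1{q-1}=w(\omega_{\zeta,0}). \]
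In view of \eqref{eq:det}, Lemma \ref{lem:orth}(2) applies to each layer $(\pf,j)$, with $r_\nu=-\sum_ie_i/(q-1)$.

The ramification index of $\infty$ in $E(\phi[\af])$ is $q-1$; see \cite{Hay74}. So the bottom field of the layer $(\infty,j)$ has its value group inside $\frac1{(q-1)q^{j-1}}\ZZ$. Induction on \eqref{eq:carlitzinfty} gives
\[ w(\omega_{\infty,j})=-\frac{q^j-1}{(q-1)q^j}, \]
so Lemma \ref{lem:orth}(1) applies to this layer. We conclude by Lemma \ref{lem:orth}(3).
\end{proof}

Theorems \ref{thm:ray} and \ref{thm:infty} give the Riemann-Roch space of every divisor of $N$ which is invariant under $\Gal(N/E)$. Here is one instance.

\begin{cor}[{\bf Holomorphic differentials}]\label{cor:diff}
Let $a\in A$ be monic and non-constant, and take $\af=(a)$ and $n_\infty=1$. A $k$-basis of the holomorphic differentials of $k(\theta,\phi[\af])$ is given by
\[ \theta^i\,\omega^{\bm e}\,\frac{d\theta}{a},\qquad i\ge0,\quad i+1+\frac{|\bm e|}{q-1}<\deg a. \]
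Here $\bm e$ runs through all families of digits, admissible or not, such that each $\pf\mid\af$ has a root $\zeta$ with $e_{\zeta,0}\ne0$.
\end{cor}

\begin{proof}
Let $P$ be the monic generator of $\pf\mid\af$, and let $n=n_\pf$. The minimal polynomial of $\lambda_\pf$ is $\phi_{P^n}(Z)/\phi_{P^{n-1}}(Z)$. Its derivative at $\lambda_\pf$ is $P^n/\phi_{P^{n-1}}(\lambda_\pf)$, so the different has valuation $n-1/(Q-1)$ above $\pf$. Thus $x\,d\theta/a$ is regular at all finite places if and only if $x\in\OO_N$ and $v_\zeta(x)\ge1/(Q-1)$ for each root $\zeta$ of each $\pf\mid\af$.

For admissible $\bm e$, the number \eqref{eq:weight} is smaller than $1/(Q-1)$ exactly when $e_{\zeta,0}=0$ for all roots of $\pf$. In that case the condition is that $P$ divide the coefficient of $\omega^{\bm e}$ in $x$. From $\omega(\zeta)^q=(\zeta^q-\theta)\,\omega(\zeta^q)$ we get
\[ \prod_{P(\zeta)=0}\omega(\zeta)^{q-1}=\pm P. \]
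So multiplication by $P$ replaces these zero digits by $q-1$, up to sign. Hence the possible $x$ form the free $k[\theta]$-module on the $\omega^{\bm e}$ in the statement. These monomials are again orthogonal at $v_\infty$, with valuation $-|\bm e|/(q-1)$.

As $\infty$ is tamely ramified, $d\theta/\theta$ has a simple pole at each place above it. So regularity there means $v_\infty(x\theta/a)>0$, and this is the stated inequality.
\end{proof}

We finish by showing that the exceptional place in Theorem \ref{thm:abelian} cannot be removed, whichever basis one uses.

\begin{prop}[{\bf No basis is orthogonal everywhere}]\label{prop:counter}
Let $P_1,P_2,P_3\in A$ be distinct monic irreducibles, let $y_i^p-y_i=1/P_i$, and put $L=K(y_1-y_2,\,y_2-y_3)$. Then $L/K$ is abelian of degree $p^2$. For no finite field $k\supset\FF_q$ does $Lk/Kk$ have a basis orthogonal at all places.
\end{prop}

\begin{proof}
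Let $F=Kk(y_1,y_2,y_3)$. The element $y_i$ has valuation $-1/p$ above $P_i$. At all other places, including $\infty$, it is integral and generates an unramified extension. So $F/Kk$ has group $\FF_p^3$, and $Lk$ is the field fixed by the simultaneous translation $y_i\mapsto y_i+1$. By Lemma \ref{lem:orth}, the monomials $y_1^{e_1}y_2^{e_2}y_3^{e_3}$ with $0\le e_i<p$ form a basis of $F/Kk$ orthogonal at all places. Their valuation is $-e_i/p$ above $P_i$, and $0$ elsewhere.

For $i<j$, let $W_{ij}$ be the set of $x\in F$ with $v(x)\ge-1/p$ at the places $v$ of $Kk$ dividing $P_iP_j$, and $v(x)\ge0$ at all others. The coefficient of a monomial in such an $x$ has no pole, so it is constant. It has a zero unless the monomial is one of $1,y_i,y_j,y_iy_j$. Hence these four monomials span $W_{ij}$ over $k$. Taking invariants of the translation, we find
\[ W_{ij}\cap Lk=k+k\,(y_i-y_j). \]

Suppose that $(b_l)$ is a basis of $Lk/Kk$ orthogonal at all places. If $\sum c_lb_l$ lies in $W_{ij}$, then so does each term $c_lb_l$. So each of the three planes $Kk+Kk\,(y_i-y_j)$ is spanned by two of the $b_l$. These planes are distinct and share the line $Kk$. They therefore involve four of the $b_l$, and their sum has dimension $4$. But $(y_1-y_2)+(y_2-y_3)=y_1-y_3$, so the sum has dimension $3$.
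\end{proof}

\end{document}
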